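\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Ultrametric Ground States in 3d $\pm J$ Spin Glasses with Rare Long Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground states of a 3d $\pm J$ Ising spin glass are drawn independently and
with equal weight. Their overlaps in large windows are proved to be
ultrametric in every thermodynamic limit, provided that all pairs beyond
nearest neighbors carry a bond with positive probability. This probability
may be arbitrarily small and may decay arbitrarily fast. No multi-spin
terms, averages over parameters or hypotheses on the states are needed. The
overlap of the whole system is ultrametric for a suitable vanishing density
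of long bonds. Without long bonds the set of all ground states is shown not
to be ultrametric, while the question for typical triplets remains open.

{\bf Keywords (PACS-codes)}: Spin glasses and other random models
(75.10.Nr), Lattice theory and statistics (05.50.+q).
\end{abstract}
\maketitle

\paragraph*{Introduction}

How much of the mean-field theory of spin glasses survives in three
dimensions is a long-standing problem. We study $N=L^3$ spins
$\sigma_x=\pm1$ on a cubic lattice with periodic boundary conditions and
Hamiltonian
\begin{equation}
H=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y .
\end{equation}
The couplings are independent. Nearest neighbors have $J_{xy}=\pm1$ with
equal probability, as in the Edwards-Anderson (EA) model. A pair at
Euclidean distance $r>1$ on the torus carries a \emph{long bond} with
probability $p_L(r)$, again $\pm1$ with equal probability. Otherwise it has
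$J_{xy}=0$. Fix any function $p$ with
\[
0<p(r)\le\tfrac14,\qquad \sum_{z\in\mathbb Z^3,\,|z|>1}p(|z|)<\infty .
\]
Two cases are treated.
\begin{itemize}
\item Model A has $p_L=p$. It is a fixed, translation-invariant,
short-range model. An example is $p(r)=10^{-100}e^{-r^2}$.
\item Model B has $p_L=\kappa_L\,(p+1/N)$, where $0<\kappa_L\le1$,
$\kappa_L\to0$ and $\ln\kappa_L/\ln N\to0$. An example is
$\kappa_L=1/\ln N$. This is the EA model with $o(N)$ additional bonds.
\end{itemize}

The question is whether independent ground states are \emph{ultrametric},
meaning that the two longest sides of the triangle formed by any three of
them are equal. Hartmann \cite{hartmann98} raised it for the 3d $\pm J$ EA
model and reported favorable numerical evidence for $L\le14$. It was then
noticed that his algorithm does not sample ground states uniformly
\cite{sandvik,hartmann00}, and it was argued that uniform sampling gives a
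trivial overlap distribution \cite{km}. Simulations at positive temperature
have been read both for and against ultrametricity \cite{hed,cggpv,jk}.

Rigorous work rests on the Ghirlanda-Guerra identities \cite{gg}, which
imply ultrametricity by a theorem of Panchenko \cite{pan}. Contucci,
Mingione and Starr \cite{cms} obtained them for the link overlap of
Gaussian lattice models by adding a generic perturbation, but such a
perturbation can change the overlaps \cite{ak}. Without it, Arguin and
Damron \cite{ad} proved the weaker property of stochastic stability
\cite{ac}; see also \cite{ans}. Closest to the present work, Read
\cite{read} proved ultrametricity for short-range models with mixed
$p$-spin interactions, assuming countably many pure states and finitely many
overlap values. He left the general case open. Recently Aronow, Lopatto,
Marinari and Parisi \cite{almp} proved ultrametricity of local overlaps in
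the Gaussian EA model with a random field, in the limit of infinite
dimension. All these results concern positive temperature.

Here ultrametricity is proved in three dimensions, for exact ground states,
with $\pm J$ pair bonds only, and with no assumption on the states. In model
A nothing is added to the Hamiltonian. The reason is that a large sample
already contains the required perturbation. Certain rare arrangements of
bonds leave the ground state energy unaffected by the spins they are
attached to, but reweight those spins through their degeneracy. They can
imitate any even reweighting, and planting one more of them is statistically
invisible.

Generating multi-spin couplings with auxiliary spins is an old idea
\cite{fisher,dlc}. Entropic couplings at $T=0$ were studied in \cite{art},
and single spins are used in a different way to obtain nonlinear identities
in \cite{al,almp}. Lemma~\ref{generic} below is the standard perturbation
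argument \cite[Sec.~3.2]{book}. What is new is its realization inside the
$\pm J$ disorder, in Lemmas~\ref{graph}--\ref{stable}.

\paragraph*{Observables}

For given bonds, the replicas $\sigma^1,\sigma^2,\dots$ are independent and
uniformly distributed on the ground states. Their average is written
$\av{\cdot}$, and the average over the bonds is $\E$. For a list
$x=(x_1,\dots,x_k)$ of sites, define
\begin{equation}
q_x^{\alpha\beta}=\frac1k\sum_{i=1}^k\sigma^\alpha_{x_i}\sigma^\beta_{x_i},
\qquad R_x^{\alpha\beta}=(q_x^{\alpha\beta})^2 .
\end{equation}
We write $q_{\rm tot},R_{\rm tot}$ when $x$ lists all sites. We write
$q_\ell,R_\ell$ when it lists the cube $\Lambda_\ell=\{1,\dots,\ell\}^3$.
The latter are the window overlaps of \cite{ns}.

Because of the spin-flip symmetry, ultrametricity is a statement about
$|q|$ or, equivalently, about $R$:
\begin{equation}
R^{12}\ge\min(R^{13},R^{23}).\label{ultra}
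\end{equation}
Two tests of it were used in \cite{hartmann98}.
\begin{itemize}
\item Order the absolute values of the three overlaps of a triplet, and let
$\delta q$ be the middle one minus the smallest. It should vanish, also when
the largest is restricted to an interval.
\item Restrict two overlaps to an interval with lower end
$q_{fix}=\frac12$. The third should then be at least $q_{fix}$, whereas the
triangle inequality only makes it nonnegative.
\end{itemize}

We shall obtain more than (\ref{ultra}). Consider infinite symmetric random
arrays $R$ with entries in $[0,1]$ and unit diagonal, which are positive
semidefinite and whose law is invariant under permutations of the replicas.
Call the law a \emph{Parisi law} if
\begin{align}
\Delta\equiv{}&\E\big[f\,(R^{1,n+1})^m\big]
-\frac1n\,\E[f]\,\E\big[(R^{12})^m\big]\nonumber\\
&-\frac1n\sum_{\alpha=2}^n\E\big[f\,(R^{1\alpha})^m\big]=0\label{gg}
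\end{align}
for all $n\ge2$, $m\ge1$ and all monomials $f$ in the entries with indices
at most $n$. These are the Ghirlanda-Guerra identities. The Parisi laws form
a weakly compact set $\mathcal P$.

We use one nontrivial published result: \emph{under every Parisi law,
(\ref{ultra}) holds almost surely} \cite{pan}. The version for arrays
follows through the Dovbysh-Sudakov representation \cite[Chs.~1,~2]{book}.
The Parisi laws are those of mean-field theory, namely the Ruelle cascades
and their limits, each determined by the law of $R^{12}$ \cite[Ch.~2]{book}.

\paragraph*{Results}

By a thermodynamic limit we mean a sequence $L\to\infty$ along which the
disorder-averaged joint law of finitely many replicas converges in every
fixed cube. Every sequence has such a subsequence. The limit is translation
invariant. By the mean ergodic theorem, $q_\ell^{\alpha\beta}$ therefore
converges in mean square to some $q^{\alpha\beta}$ as $\ell\to\infty$.

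\begin{theorem}\label{thA}
In every thermodynamic limit of model A, the law of the array
$\big((q^{\alpha\beta})^2\big)$ is a mixture of Parisi laws. In particular
\[
\lim_{\ell\to\infty}\lim_{L\to\infty}\E\av{\delta q_\ell}=0 .
\]
\end{theorem}

\begin{theorem}\label{thB}
In model B, every limit point of the law of $R_{\rm tot}$ is a mixture of
Parisi laws. In particular
\[
\lim_{L\to\infty}\E\av{\delta q_{\rm tot}}=0 .
\]
\end{theorem}

Hence the limit laws pass both tests exactly, whenever the conditioning
event has positive probability. There is also a parameter-free consequence:
at least a quarter of all triplets are equilateral. Indeed, (\ref{gg}) with
$n=2$ says that $R^{13}$ equals $R^{12}$ with probability $\frac12$ and is
an independent copy of it otherwise. So $R^{12}>R^{13}$ has probability at
most $\frac14$. By (\ref{ultra}), a triplet which is not equilateral falls
into one of three events of this type. The bound survives mixing.

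The proof has five steps. Throughout, $F$ is a continuous function of the
entries $R^{\alpha\beta}$ with $\alpha,\beta\le n$, with $|F|\le1$, and
$F^*$ is its largest mean under a Parisi law. For a function $h$ on
$\{\pm1\}^k$, we write $\av{\cdot}_{h,x}$ for the average in which the law
of each replica is multiplied by $\exp h(\sigma_{x_1},\dots,\sigma_{x_k})$
and normalized.

The first step shows that a random reweighting of bounded strength brings
any measure close to $\mathcal P$. For $t\in\{\pm1\}^k$ let
\begin{align}
g_m(t)&=k^{-m}\sum_{i_1,\dots,i_{2m}}g_{i_1\dots i_{2m}}\,
t_{i_1}\cdots t_{i_{2m}},\nonumber\\
h(t)&=s\sum_{m\ge1}2^{-m}u_m\,g_m(t).\label{h}
\end{align}
The $g_{i_1\dots i_{2m}}$ are standard Gaussians, the $u_m$ are uniform on
$[1,2]$, and all are independent. Then $h(-t)=h(t)$, and $g_m$ has
covariance $R^m$. The average over $h$ is denoted $\E_h$.

\begin{lemma}\label{generic}
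For every $\epsilon>0$ there is $s$ with the following property. For all
$k$, all lists $x$ of length $k$, and every probability measure in place of
the ground state measure,
\begin{equation}
\E_h\av{F(R_x)}_{h,x}\le F^*+\epsilon .\label{g1}
\end{equation}
Moreover, every function $Y\ge0$ of $n$ replicas satisfies
\begin{equation}
\E_h\av{Y}_{h,x}\le e^{3n^2s^2}\av{Y}.\label{g2}
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality, the reweighted law of $n$ replicas has density at
most $\exp\sum_\alpha(h(t^\alpha)-\av h)$. Given the $u_m$, the exponent is
a centered Gaussian of variance at most $16n^2s^2/3$. This gives
(\ref{g2}).

In the rest of this proof $\E$ averages only the Gaussians, and
$\av{\cdot}$ is the reweighted average. Let $s\ge1$, fix $m$, and put
$a=s2^{-m}$. Let $\varphi(u)$ be the logarithm of the normalization, as a
function of $u=u_m\in[0,3]$. It is convex, with $\varphi'=a\av{g_m}$ and
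$\varphi''=a^2\av{(g_m-\av{g_m})^2}$. Gaussian integration by parts gives
\[
\E\varphi'=a^2u\,\big(1-\E\av{(R^{12})^m}\big)\in[0,3a^2].
\]
Hence $\int_1^2\E\av{(g_m-\av{g_m})^2}\,du\le3$. The Gaussian Poincar\'e
inequality gives ${\rm Var}\,\varphi\le3s^2$. Comparing $\varphi'$ with
difference quotients, we get for $0<y\le1$
\[
\E|\varphi'-\E\varphi'|(u)\le\E\varphi'(u+y)-\E\varphi'(u-y)
+\frac{3\sqrt3\,s}{y}.
\]
The integral of the right side over $[1,2]$ is at most
$6a^2y+3\sqrt3\,s/y$. Taking $y=s^{-1/2}$ and combining the two bounds,
\[
\int_1^2\E\av{|g_m-\E\av{g_m}|}\,du\le2^{m+3}\sqrt s .
\]
For an identity (\ref{gg}) with $n'$ replicas, a second integration by parts
gives
\[
\E\av{f\,(g_m(t^1)-\E\av{g_m})}=-n'au\,\Delta .
\]
So the mean of $|\Delta|$ over the $u$'s is at most $4^{m+1}s^{-1/2}$,
uniformly in $k$ and in the measure.

Suppose that for each $s=1,2,\dots$ some measure violates (\ref{g1}).
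Enumerate the identities as $\Delta_1,\Delta_2,\dots$, and note that
$|\Delta_i|\le1$. The mean of $\sum_i2^{-i}|\Delta_i|$ tends to zero. Since
$F$ is bounded, the set of $u$'s with $\E\av F\ge F^*+\epsilon/2$ has
probability bounded away from zero. So we can pick $u$'s in this set along
which every $\Delta_i\to0$. A limit point of the corresponding laws of $R_x$
is a Parisi law under which $F$ has mean larger than $F^*$. This is a
contradiction.
\end{proof}

The second step produces any even reweighting from ground state degeneracy
alone.

\begin{lemma}\label{graph}
Let $h$ be an even function on $\{\pm1\}^k$ and let $\eta>0$. There is a
finite simple graph with $\pm1$ bonds and $k$ marked vertices, the
terminals, such that for fixed terminal spins $t$:

(a) the minimal energy does not depend on $t$;

(b) the number of minimizers is a constant times $e^{h'(t)}$, where
$\max|h'-h|\le\eta$.
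\end{lemma}

\begin{proof}
Up to a constant, $h$ is a linear combination of products
$t_S=\prod_{i\in S}t_i$ with $w=|S|\ge2$ even. If graphs are joined at their
terminals, the minimal energies add and the numbers of minimizers multiply.
So it suffices to construct, for each $S$, graphs obeying (a) with weight
$\exp(\pm\theta t_S)$ for arbitrarily small $\theta>0$.

For each $\tau\in\{\pm1\}^S$ introduce one vertex, a hub. Join it to each
terminal $i\in S$ by a separate path of $\lambda_\tau\ge2$ bonds whose signs
have product $\tau_i$. With both ends fixed, a path is either unfrustrated,
with one minimizer, or frustrated, with one broken bond and $\lambda_\tau$
minimizers.

For $\xi\in\{\pm1\}^S$ with $j$ negative entries put $\mu(\xi)=\min(j,w-j)$.
The best orientation of hub $\tau$ frustrates $\mu(\tau t)$ paths, where
$\tau t$ is the entrywise product. This hub and its paths have
$\lambda_\tau^{\mu(\tau t)}$ minimizers, or twice as many if
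$\mu(\tau t)=w/2$. As $\tau$ runs through $\{\pm1\}^S$, so does $\tau t$.
Thus neither the total number of broken bonds nor the number of factors $2$
depends on $t$. This gives (a).

Now let $\lambda_\tau$ be $\lambda$ or $\lambda+1$ according to the sign of
$\tau_S=\prod_i\tau_i$. Then $\ln\lambda_\tau={\rm const}+b\,\tau_S$, where
$b=\pm\frac12\ln(1+1/\lambda)$ and either sign can be chosen. Up to a
constant, the logarithm of the number of minimizers is
\[
b\sum_\tau\tau_S\,\mu(\tau t)=b\,c_w\,t_S ,
\]
with
\begin{align*}
c_w&=\sum_{j=0}^w(-1)^j\binom wj\min(j,w-j)\\
&=2(-1)^{w/2}\binom{w-2}{w/2-1}\ne0 .
\end{align*}
The sum is evaluated as a $w$-th finite difference, using that the second
difference of $\min(j,w-j)$ is $-2$ at the midpoint and zero elsewhere.
Finally $\theta=|bc_w|\to0$ as $\lambda\to\infty$.
\end{proof}

The third step puts this graph into the lattice, where every site also has
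six nearest-neighbor bonds that must be neutralized. Adding isolated
vertices if necessary, assume the graph has at least three. Place its
vertices on a set $D$ of sites at mutual distance at least $3$. Let $C$ be
the set of their nearest neighbors, so that $|C|\ge18$, and call $B=C\cup D$
a \emph{block}. Let $U(B)$ be the event that
\begin{itemize}
\item all pairs in $C$ have $J=+1$;
\item each site of $D$ has three positive and three negative
nearest-neighbor bonds, in a fixed pattern;
\item the bonds inside $D$ are those of the graph;
\item no other long bond has an end in $B$.
\end{itemize}
For a list $x$ of $k$ distinct sites outside $B$, let $A(B,x)$ be the same
event with one exception: for each $i$, a long bond $J=+1$ joins terminal
$i$ to $x_i$.

\begin{lemma}\label{probe}
If a function $Y$ of the replicas does not depend on the spins in $D$, then
\[
\E\big[\av Y\,\big|\,A(B,x)\big]=\E\big[\av Y_{h',x}\,\big|\,U(B)\big].
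\]
\end{lemma}

\begin{proof}
On both events, a site of $C$ has at most six bonds leaving $C$. Suppose the
spins in $C$ are not all equal, and flip the smaller group $C'$. This
repairs $|C'|(|C|-|C'|)\ge9|C'|$ bonds and breaks at most $6|C'|$. So $C$ is
aligned in every ground state. When $C$ is aligned, the bonds between $C$
and $D$ contribute zero energy, whatever the spins in $D$ are.

Let $H_0$ be the energy of the bonds with no end in $D$. Let $\Omega$ be the
set of its minimizers among configurations outside $D$ with $C$ aligned. On
$U(B)$, the ground states are the elements of $\Omega$ combined with
arbitrary ground states of the graph. Their restriction to the complement of
$D$ is therefore uniform on $\Omega$.

On $A(B,x)$, property (a) allows $H_0$, the graph and the $k$ extra bonds to
be minimized simultaneously. The ground states are then the elements of
$\Omega$, with terminals $t_i=\sigma_{x_i}$, combined with any minimizer of
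the graph for this $t$. By (b), their restriction has weight proportional to
$\exp h'(\sigma_{x_1},\dots,\sigma_{x_k})$ on $\Omega$. The bonds which are
not prescribed have the same law given either event.
\end{proof}

These events are rare, but not too rare. The required absence of long bonds
has probability at least $\exp[-2|B|(1+\sum_zp(|z|))]$, because
$p_L\le\frac12$. In model A, both events therefore have probability bounded
below uniformly in large $L$, if the position of $x$ relative to $B$ is
fixed. In model B, uniformly in $x$,
\begin{equation}
\Prob(U(B))\ge N^{-o(1)},\quad \Prob(A(B,x))\ge N^{-k-o(1)}.\label{rare}
\end{equation}

The fourth step shows that a block planted at a random place cannot be
detected.

\begin{lemma}\label{hide}
Let $B_1,\dots,B_M$ be translates of $B$ at mutual distance at least
$\rho\ge2$. For each $j$ let $\Prob_j$ be either $\Prob(\cdot\,|\,U(B_j))$
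or a mixture of the laws $\Prob(\cdot\,|\,A(B_j,x))$ over lists $x$ that
avoid all $M$ blocks. Suppose each $\Prob_j$ has a density $Z_j\le K$ with
respect to $\Prob$. Then every function $\Phi$ of the bonds with
$|\Phi|\le1$ satisfies
\[
\Big|\frac1M\sum_j\E_j\Phi-\E\Phi\Big|^2\le\frac KM+\omega(\rho),
\]
where $\omega(\rho)\to0$ as $\rho\to\infty$, uniformly in $L$.
\end{lemma}

\begin{proof}
Let $\bar p(\rho)$ be the supremum of $p_L(r)$ over all $L$ and all
distances $r\ge\rho$ that occur on the torus. It tends to zero. Events
belonging to different blocks have in common only the pairs between these
two blocks, and both prescribe $J=0$ there. Hence for $i\ne j$
\[
\E Z_iZ_j\le(1-\bar p(\rho))^{-|B|^2}\equiv1+\omega(\rho).
\]
Also $\E Z_j=1$ and $\E Z_j^2\le K$. So $M^{-1}\sum_jZ_j$ has mean one and
variance at most $K/M+\omega(\rho)$. The Cauchy-Schwarz inequality finishes
the proof.
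\end{proof}

The fifth step combines the last three. It shows that no even reweighting of
finitely many spins changes the law of the large-scale overlaps.

\begin{lemma}\label{stable}
Fix $k$ and an even function $h$ on $\{\pm1\}^k$.

(A) In model A let $k=\ell^3$ and let $x$ list $\Lambda_\ell$. Then
\[
\lim_{\ell'\to\infty}\limsup_{L\to\infty}
\big|\E\av{F(R_{\ell'})}_{h,x}-\E\av{F(R_{\ell'})}\big|=0 .
\]

(B) In model B let $x_1,\dots,x_k$ be independent uniform sites, with
average $\E_x$. Then
\[
\lim_{L\to\infty}
\big|\E\,\E_x\av{F(R_{\rm tot})}_{h,x}-\E\av{F(R_{\rm tot})}\big|=0 .
\]
\end{lemma}

\begin{proof}
Replacing $h$ by the function $h'$ of Lemma~\ref{graph} changes
$\av F_{h,x}$ by at most $e^{2n\eta}-1$. We may thus assume that $h=h'$, and
fix the corresponding block $B$. The spins in $D$ affect the overlaps by
$O(\ell'^{-3})$ in case (A) and by $O(N^{-1})$ in case (B). Since $F$ is
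uniformly continuous, Lemma~\ref{probe} applies to it up to an error $o(1)$.

(B) Put translates $B_1,\dots,B_M$ on a grid of spacing
$\lfloor\sqrt L\rfloor$. Then $M$ is of order $\sqrt N$ and $\rho\to\infty$.
The blocks cover $o(N)$ sites. At a cost $o(1)$ we may therefore take $x$
uniform among the $(1-o(1))N^k$ lists of distinct sites outside all blocks.

For fixed $j$, the events $A(B_j,x)$ with different $x$ are disjoint. By
(\ref{rare}), the mixture over $x$ of the corresponding conditional laws has
density at most $N^{o(1)}$. The same bound holds for
$\Prob(\cdot\,|\,U(B_j))$. Applying Lemmas~\ref{hide}, \ref{probe} and
\ref{hide} in turn gives
\begin{align*}
\E\av F&=\frac1M\sum_j\E_x\,\E\big[\av F\,\big|\,A(B_j,x)\big]+o(1)\\
&=\frac1M\sum_j\E\big[\E_x\av F_{h,x}\,\big|\,U(B_j)\big]+o(1)\\
&=\E\,\E_x\av F_{h,x}+o(1).
\end{align*}

(A) Let $\zeta>0$. Here $o(1)$ refers to $L\to\infty$ followed by
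$\ell'\to\infty$. Choose translates $B_1,\dots,B_M$, disjoint from
$\Lambda_\ell$ and independent of $L$ and $\ell'$. Take them so numerous and
so far apart that the error in Lemma~\ref{hide} for the events $U(B_j)$ is
at most $\zeta$. By Lemma~\ref{probe},
\[
\Big|\E\av F_{h,x}-\frac1M\sum_j\E\big[\av F\,\big|\,A(B_j,x)\big]\Big|
\le\zeta+o(1).
\]
Now fix $j$, and translate the block and the list together. The events
$A(B_j+v,x+v)$ have a common probability, which is bounded below uniformly
in $L$. So there is a finite set of widely spaced shifts $v$, independent of
$L$ and $\ell'$, for which Lemma~\ref{hide} shows that the average of
\[
\E\big[\av F\,\big|\,A(B_j+v,x+v)\big]
\]
is within $\zeta$ of $\E\av F$.

Shifting $\Lambda_{\ell'}$ by a fixed $v$ changes its overlaps by
$O(1/\ell')$. By translation invariance, each of these conditional means
therefore equals the one with $v=0$, up to $o(1)$. Altogether the difference
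in (A) is at most $2\zeta+o(1)$, and $\zeta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Fix $\epsilon>0$ and take $s$ from Lemma~\ref{generic}. It is essential that
$s$ does not depend on $k$. Write $R$ for $R_{\ell'}$ in model A and for
$R_{\rm tot}$ in model B. Choose $x$ as in Lemma~\ref{stable}, and include
the average over $x$ in $\E$.

Lemma~\ref{stable} holds for every realization of the function (\ref{h}).
The differences in it are bounded, so by Fatou's lemma it also holds after
averaging over $h$. Using (\ref{g1}), and (\ref{g2}) with
$Y=|F(R)-F(R_x)|$, we find
\begin{align}
\E\av{F(R)}&=\E\,\E_h\av{F(R)}_{h,x}+o(1)\nonumber\\
&\le F^*+\epsilon+e^{3n^2s^2}\,\E\av Y+o(1).\label{final}
\end{align}
Note that $Y$ is now averaged without any reweighting or conditioning.

In model A let $L\to\infty$ along the given sequence, then
$\ell'\to\infty$, then $\ell\to\infty$. Both $q_{\ell'}$ and $q_\ell$ tend
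to $q$ in mean square, so $\E\av Y\to0$. In model B, any two configurations
satisfy $\E_x(q_x-q_{\rm tot})^2\le1/k$. So $\E\av Y\to0$ as $k\to\infty$,
uniformly in $L$.

Since $\epsilon$ was arbitrary, in both models the limit law $\pi$ gives
every $F$ a mean of at most $F^*$. The mixtures of the compact set
$\mathcal P$ form a compact convex set. If $\pi$ were outside it, the
Hahn-Banach theorem would give a continuous function separating the two. By
uniform approximation and scaling, this function could be taken to be one of
our $F$, which is impossible. So $\pi$ is a mixture of Parisi laws and
satisfies (\ref{ultra}) almost surely. The statements on $\delta q$ follow
because it is a bounded continuous function of $R$.
\end{proof}

These theorems concern typical triplets. One may also ask whether
\emph{all} triplets of ground states are nearly ultrametric. For the EA
model itself the answer is negative. The cause is the familiar presence of
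free spins, that is, spins in zero local field \cite{kirk}. For two
dimensions a positive ground state entropy was proved in \cite{ars}.

\begin{theorem}\label{thC}
Let $p_L=0$, with or without the constraint $\sum J_{xy}=0$ used in
\cite{hartmann98}. There is $c>0$ such that, with probability tending to
one, every ground state belongs to a triplet of ground states with
$\delta q_{\rm tot}\ge c$.
\end{theorem}

\begin{proof}
Divide a cube $Q$ of side $3m$, with $m=55$, into $m^3$ cells of
$3\times3\times3$ sites. Call $Q$ good if all bonds inside it are positive,
except for three of the six bonds at the center of each cell.

We claim that in every ground state a good cube contains a free center. If
the six neighbors of a center agree, it is free. If two of them differ, the
cell has at least four broken bonds, because any two face centers are joined
by four edge-disjoint paths in the surface of the cell. Without a free
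center there would thus be at least $4m^3$ broken bonds in $Q$. Aligning all
spins of $Q$ leaves at most $3m^3+54m^2<4m^3$ broken bonds with an end in
$Q$. This would lower the energy, which proves the claim.

Disjoint cubes are good independently. So for some $c_0\in(0,\frac14)$ there
are at least $c_0N$ disjoint good cubes, except with a probability
exponentially small in $N$. The constraint has probability of order
$N^{-1/2}$ and does not change this conclusion.

Take one free center from each of these cubes. They are not adjacent, so any
subset can be flipped at no cost. Flip $a=\lfloor c_0N/2\rfloor$ of them,
and then $a$ more. The three ground states have overlaps $1-2a/N$, $1-2a/N$
and $1-4a/N$. Hence $\delta q_{\rm tot}=2a/N$.
\end{proof}

\paragraph*{Conclusion}

Uniformly drawn ground states of 3d $\pm J$ spin glasses are ultrametric as
soon as long bonds are possible, however rare they are. This holds for
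window overlaps in a fixed short-range model, and for the total overlap with
the $o(N)$ long bonds of model B. Beyond ultrametricity, the joint law of
the squared overlaps is a mixture of the mean-field laws. A broad overlap
distribution without a hierarchy is excluded for these observables.

Three limitations should be kept in mind. First, a constant overlap is a
Parisi law, so the theorems do not decide between many valleys and the
single dominant valley expected in \cite{km}. Second, the blocks occur only
in astronomically large samples, so nothing follows for the sizes that can
be simulated. Third, the proof needs bonds of unbounded length, and typical
triplets in the strictly nearest-neighbor model remain an open problem. If
they fail to be ultrametric, Theorem~\ref{thB} shows that this failure is
removed by a vanishing fraction of additional random bonds.

\end{document}
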